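\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\t}{^{\top}}
\newcommand{\inv}{^{-1}}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tk}[2]{[\![#1;#2]\!]}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\off}{\operatorname{off}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{Sharp First-Order Expansions for Low-Rank Tensors:\\ Ill-Conditioning, Coherence, and Heavy Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

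\begin{document}
\maketitle

\begin{abstract}
We study higher-order orthogonal iteration (\texttt{HOOI}) for a $p_1\times p_2\times p_3$ tensor of low Tucker rank observed in independent heteroskedastic noise. We prove a rowwise first-order expansion of the estimated singular vectors with no assumption on the condition number, the coherence, or the relative sizes of the dimensions. For fixed rank and subgaussian noise, it holds from any warm start as soon as the signal-to-noise ratio exceeds a constant multiple of the statistical threshold $\sqrt{\max_kp_k}$. For fixed rank and equal dimensions, no estimator can improve either of its two remainder terms. A new spectral initialization supplies a warm start in polynomial time at the level $(p_1p_2p_3)^{1/4}+\sqrt{\max_kp_k}$, without logarithmic factors. If the noise has only four moments, the resulting procedure admits the expansion exactly when uniformly consistent estimation is possible. We deduce data-driven confidence sets for rows and entries. Finally, a bootstrap with complex multipliers corrects the bias to all orders and, for delocalized signals, extends the expansion to arbitrary linear functionals at the statistical threshold.
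\end{abstract}

\tableofcontents

\section{Introduction}
Low Tucker rank is a standard structural assumption for multiway data, and \texttt{HOOI} \citep{DDV} is the standard way to fit it. To attach error bars to the fit, one has to identify the error, row by row, with a term that is linear in the noise. For heteroskedastic subgaussian noise of level $\sigma$ and dimensions of order $p$, \citet{AZ} proved such an expansion,
\begin{equation}\label{eq:AZ}
\big\|\hat U_kW_k\t-U_k-Z_kV_k\Lambda_k\inv\big\|_{2,\infty}\lesssim\frac{\sigma^2\kappa^2\mu_0^2\,r\sqrt p\,\log p}{\lambda^2}+\frac{\sigma\kappa\mu_0r}{\lambda\sqrt p},
\end{equation}
and based a theory of inference on it. Here $U_k\Lambda_kV_k\t$ and $Z_k$ are the $k$th matricizations of the signal and the noise, $W_k$ is a rotation, $r$ is the rank, $\lambda$ is the smallest singular value, $\kappa$ is the condition number, and $\mu_0$ is the incoherence parameter. Their theorem assumes $\kappa^2\lesssim p^{1/4}$, $\mu_0^2r\lesssim\sqrt p$, and $\kappa p^{3/4}\sqrt{\log p}\lesssim\lambda/\sigma\le e^{cp}$. They list ill-conditioned signals, unbalanced dimensions, and heavy tails as open directions. This leads to the following question:
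\begin{center}
\textit{Which of these hypotheses does the expansion need, and how small is its remainder?}
\end{center}
We show that the only hypothesis needed on the signal is a lower bound on $\lambda/\sigma$. For fixed rank, the remainder in row $i$ is then of order at most
\[
\frac{\sigma^2}{\lambda^2}\Big(\sqrt{p\log p}+p\,\|e_i\t U_k\|\Big),
\]
uniformly in $i$, and neither term can be reduced by changing the estimator.

\subsection{Our Contributions}
\begin{itemize}
\item \textbf{A sharp expansion.} Theorem \ref{thm:main} removes the conditions on $\kappa$, $\mu_0$, and the dimensions, and needs only $\lambda/\sigma\gtrsim\sqrt{rp}$ from a warm start. Its remainder is free of $\kappa$. Theorem \ref{thm:lower} gives matching lower bounds over all estimators.
\item \textbf{Initialization and heavy tails.} A one-step spectral method is warm for every sufficiently strong signal (Theorem \ref{thm:init}). Both it and the expansion work under four moments, where our signal strength condition is also necessary.
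\item \textbf{Inference for rows and entries.} We obtain an entrywise expansion (Theorem \ref{thm:entry}) and valid plug-in confidence sets (Theorems \ref{thm:cr} and \ref{thm:ci}) for arbitrary $\kappa$.
\item \textbf{General linear functionals.} A complex multiplier bootstrap yields an expansion in every direction for delocalized signals at $\lambda/\sigma\gtrsim\sqrt p$ (Theorem \ref{thm:debias}). The earlier theory for general functionals, due to \citet{XCH}, needs $\lambda/\sigma\gtrsim p$.
\end{itemize}

\subsection{Paper Organization}
Section \ref{sec:model} gives the algorithm and the model. Sections \ref{sec:rows}, \ref{sec:entries}, and \ref{sec:debias} treat singular vectors, entries, and general functionals. Section \ref{sec:related} covers related work and Section \ref{sec:disc} states what remains open. All proofs are in the appendices.

\subsection{Notation and Background on Tensor Algebra}
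Mode indices are read modulo three. The $k$th matricization of a tensor $\cA$ is $A_k=\mathcal M_k(\cA)$, with columns indexed by $(i_{k+1},i_{k+2})$. Its rows, reshaped as matrices, are the mode-$k$ \emph{slices}. For a triple $M=(M_1,M_2,M_3)$ we write $\tk{\cA}{M}=\cA\times_1M_1\times_2M_2\times_3M_3$, whose $k$th matricization is $M_kA_k(M_{k+1}\otimes M_{k+2})\t$. The trilinear form of $\cA$ is $\cA(a,b,c)$, and $\|\cA\|$ is its largest modulus over complex unit vectors, so that $\|\cA\|\le\|A_k\|\le\|\cA\|_F$. For matrices, $\|\cdot\|$ is the spectral norm, $\|\cdot\|_{2,\infty}$ is the largest row norm, and $\off(\cdot)$ deletes the diagonal. The largest entry in modulus is $\|\cdot\|_{\max}$, and $\circ$ is the entrywise product. Transposes and $\langle\cdot,\cdot\rangle$ never involve complex conjugation.

The constants $C$, $c$, and those implicit in $\lesssim$ are absolute, except that they may depend on the ranks in statements about fixed ranks. The constant $C_0$ is sufficiently large. Limits are taken as $p\to\infty$.

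\section{Methodology and Model}\label{sec:model}
We observe $\cY=\cT+\cZ\in\mathbb R^{p_1\times p_2\times p_3}$, where $\cT$ is deterministic with known Tucker rank $(r_1,r_2,r_3)$. Starting from $\hat U_2^{(0)}$ and $\hat U_3^{(0)}$, one sweep of \texttt{HOOI} performs, for $k=1,2,3$ in turn, the update
\[
\hat U_k\leftarrow\text{the $r_k$ leading left singular vectors of }Y_k(\hat U_{k+1}\otimes\hat U_{k+2}).
\]
After $t$ sweeps we set $\hat\cT=\tk{\cY}{\hat U\hat U\t}$ and $\hat\cZ=\cY-\hat\cT$. We choose the bases so that $\hat T_k=\hat U_k\hat\Lambda_k\hat V_k\t$ is a singular value decomposition.

\subsection{Initialization via Slice Residuals}
Heteroskedastic noise adds a large unknown diagonal to $Y_kY_k\t$. Deleting the diagonal also deletes part of the signal, which is harmful when $\cT$ is coherent or ill-conditioned. For a tensor there is an alternative. Every slice of $\cT$ has rank at most $r=\max_kr_k$, so the noise energy of a slice can be read off its trailing singular values. Let
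\[
d_{k,i}=\sum_{j>r}\big(\text{$j$th singular value of the $i$th mode-$k$ slice of }\cY\big)^2 .
\]
The \emph{slice-residual start} $\hat U_k^{(0)}$ consists of the $r_k$ leading eigenvectors of $Y_kY_k\t-\diag(d_{k,1},\dots,d_{k,p_k})$.

\subsection{Model and Technical Assumptions}
Let $T_k=U_k\Lambda_kV_k\t$ be the compact singular value decomposition, and let $\lambda$ be the smallest diagonal entry of the three matrices $\Lambda_k$. Put
\[
p=\max\{p_1,p_2,p_3,r^2\},\qquad p_*=\sqrt{p_1p_2p_3}+p .
\]
The entries of $\cZ$ are always independent with mean zero. We work under either of the following assumptions.

\begin{assumption}[Subgaussian Regime]\label{as:sg}
All entries of $\cZ$ have $\psi_2$ norm at most $\sigma$, and $\lambda/\sigma\ge C_0\sqrt{rp}$.
\end{assumption}
\begin{assumption}[Fourth-Moment Regime]\label{as:m4}
All entries of $\cZ$ have fourth moment at most $\sigma^4$, the ranks are fixed, and $\lambda/(\sigma\sqrt{p_*})\to\infty$.
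\end{assumption}

A start is \emph{warm} if $\|\sin\Theta(\hat U_k^{(0)},U_k)\|\le1/2$ for $k=2,3$. It may depend on the data in any way.

\begin{theorem}[Warm Starts]\label{thm:init}
\emph{(a)} Under Assumption \ref{as:sg}, if also $\lambda/\sigma\ge C_0\sqrt{p_*}$, the slice-residual start is warm with probability at least $1-Ce^{-\min_kp_k}$.
\emph{(b)} Under Assumption \ref{as:m4}, it is warm with probability tending to one.
\emph{(c)} Under Assumption \ref{as:sg}, if also $\lambda/\sigma\ge C_0r\sqrt p$, the singular subspaces of the least squares fit of rank $(r_1,r_2,r_3)$ are warm with probability at least $1-Ce^{-p}$.
\end{theorem}

From now on $t\ge C_0\log p$, and in asymptotic statements the start is warm with probability tending to one. For equal dimensions $\sqrt{p_*}\asymp p^{3/4}$, the conjectured computational threshold \citep{ZX}. Below it, part (c) shows that our results still apply to the least squares estimator, although no efficient way to compute that estimator is known.

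\section{Singular Vector Distributional Theory and Inference}\label{sec:rows}
Let $W_k$ be the orthogonal polar factor of $U_k\t\hat U_k$, and define the remainder $\Psi_k$ by
\begin{equation}\label{eq:exp}
\hat U_kW_k\t-U_k=(I-U_kU_k\t)Z_kV_k\Lambda_k\inv+\Psi_k .
\end{equation}

\begin{theorem}[First-Order Expansion]\label{thm:main}
Fix a mode $k$ and a row $i$, and put $\ell=\|e_i\t U_k\|$.

\emph{(a)} Under Assumption \ref{as:sg}, for $1\le x\le p$, with probability at least $1-Ce^{-x}$ every warm start yields
\[
\|e_i\t\Psi_k\Lambda_k\|\le C\,\frac{\sigma^2\sqrt{rp}}{\lambda}\Big(\sqrt{r+x}+\ell\sqrt p\Big).
\]

\emph{(b)} Under Assumption \ref{as:m4}, $\|e_i\t\Psi_k\Lambda_k\|=O_P\big(\sigma^2(\sqrt p+\ell p)/\lambda\big)$.
\end{theorem}

The weight $\Lambda_k$ means that each column of the remainder is compared with its own singular value, which is what inference requires when $\kappa$ is large. Dropping the weight and taking $x=10\log p$ gives, with probability $1-O(p^{-9})$,
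\begin{equation}\label{eq:2inf}
\|\Psi_k\|_{2,\infty}\lesssim\frac{\sigma^2\sqrt{rp}}{\lambda^2}\Big(\sqrt{r+\log p}+\sqrt p\,\|U_k\|_{2,\infty}\Big).
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{|l|l|c|c|c|}
\hline
Work & Noise & $\lambda/\sigma$ & $\kappa$ & $\|U_k\|_{2,\infty}$\\ \hline
\citet{AZ} & subgaussian & $\kappa p^{3/4}\sqrt{\log p}$ & $\lesssim p^{1/8}$ & $\lesssim p^{-1/4}$\\
\citet{XCH}, entries & subgaussian, equal variances & $p^{3/4}+\kappa\sqrt p$ & via $\lambda/\sigma$ & $\lesssim p^{-1/4}$\\ \hline
This work, warm start & subgaussian & $\sqrt p$ & any & any\\
This work, polynomial time & subgaussian & $p^{3/4}$ & any & any\\
This work, polynomial time & four moments & $\gg p^{3/4}$ & any & any\\ \hline
\end{tabular}
\caption{Hypotheses for a first-order expansion, for fixed rank and $p_k\asymp p$. The second row omits logarithmic factors and concerns a Gaussian limit. Our Gaussian limits need the local conditions of Theorems \ref{thm:cr} and \ref{thm:ci}.}\label{tab}
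\end{table}

\begin{remark}[Comparison to the Previous Expansion]
Under the hypotheses of \citet{AZ}, their diagonal-deletion iterates are warm after two sweeps (this is part of their event $\mathcal E_{\rm Good}$), so Theorem \ref{thm:main} covers their estimator. Bound \eqref{eq:2inf} replaces the factor $\kappa^2\mu_0^2r\log p$ in \eqref{eq:AZ} by $\mu_0r+\sqrt{r\log p}$. The last term of \eqref{eq:AZ} accounts for $U_kU_k\t Z_kV_k\Lambda_k\inv$, which is linear in the noise and is kept in our leading term. Table \ref{tab} compares the hypotheses.
\end{remark}

\subsection{Confidence Regions and Statistical Inference}
Call row $i$ of mode $k$ \emph{regular} if
\begin{equation}\label{eq:reg}
\ell\to0\qquad\text{and}\qquad(1+\ell\sqrt p)\Big(\|V_k\|_{2,\infty}+\frac{\sigma\sqrt p}{\lambda}\Big)\to0 .
\end{equation}
If $p_k\asymp p$ and $r,\mu_0=O(1)$, every row is regular once $\lambda/\sigma\gg\sqrt p$. As in \citet{AZ}, we estimate the covariance of a row by
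\[
\hat\Gamma=\hat\Lambda_k\inv\hat V_k\t\hat\Sigma_{k,i}\hat V_k\hat\Lambda_k\inv,\qquad\hat\Sigma_{k,i}=\diag(\hat Z_k\t e_i)^2 .
\]

\begin{theorem}[Validity of Confidence Regions]\label{thm:cr}
Suppose that Assumption \ref{as:sg} or \ref{as:m4} holds, that the ranks are fixed, and that all variances are at least $c\sigma^2$. For a regular row,
\[
e_i\t(\hat U_k-U_kW_k)\,\hat\Gamma\inv(\hat U_k-U_kW_k)\t e_i\ \longrightarrow\ \chi^2_{r_k}\quad\text{in distribution}.
\]
\end{theorem}

The corresponding ellipsoid is therefore an asymptotically exact confidence region for $e_i\t U_kW_k$, however fast $\kappa$ grows.

\subsection{Lower Bounds}
Consider rank-one signals with $U_1=u$. For an arbitrary estimator $\check u$, define $\check\Psi$ by \eqref{eq:exp} with $\check u$ in place of $\hat U_1$.

\begin{theorem}[Optimality]\label{thm:lower}
In \emph{(a)} and \emph{(b)}, let $p_1=p_2=p_3=p$ be large and let $\lambda\ge C_0\sigma\sqrt p$.

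\emph{(a)} Let the noise be i.i.d.\ $N(0,\sigma^2)$. For every $\check u$ there is a signal with singular value in $[\lambda,3\lambda]$ and $\|u\|_{\max}=p^{-1/2}$ such that $\|\check\Psi\|_{\max}\ge c\sigma^2\sqrt{p\log p}/\lambda^2$ with probability at least $1/4$. If $\lambda\ge\sigma\sqrt{p\log p}$, the signal can be chosen with $\mu_0=O(1)$.

\emph{(b)} Let $\ell\le1$ and $\ell\sqrt p\to\infty$. For every $\check u$ there are a signal with singular value in $[\lambda,2\lambda]$ and $|u_1|\le\ell$, and Gaussian noise with variances in $[\sigma^2/2,\sigma^2]$, such that $|\check\Psi_1|\ge c\sigma^2\ell p/\lambda^2$ with probability at least $1/4$.

\emph{(c)} Let $p_1\ge2$, $K\ge1$, and $\lambda\le K\sigma(p_1p_2p_3)^{1/4}$. There is i.i.d.\ centered noise with fourth moment at most $\sigma^4$ such that, for every unit-norm estimator $\check u$, some signal with singular value $\lambda$ has $\sin\Theta(\check u,u)\ge1/\sqrt2$ with probability at least $cK^{-4}$.
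\end{theorem}

Parts (a) and (b) match the two terms of \eqref{eq:2inf}, and (a) does so even within the class of \citet{AZ}. Part (b) also rules out a Gaussian limit for all rows of all signals. If $\ell p\sigma/\lambda\to\infty$, no estimator attains the rate $\sigma/\lambda$ uniformly. Finally, $\lambda/\sigma\gg\sqrt p$ is necessary for consistency already under Gaussian noise \citep{ZX}. With (c), this shows that the signal strength in Assumption \ref{as:m4} is necessary for uniformly consistent estimation, regardless of computational cost.

\section{Entrywise Distributional Theory and Inference}\label{sec:entries}
The orthogonal projection onto the tangent space of the Tucker manifold at $\cT$ is
\[
\Pi\cA=\tk{\cA}{UU\t}+\sum_k\mathcal M_k\inv\big((I-U_kU_k\t)A_kV_kV_k\t\big).
\]
Fix an entry $\mathbf i=(i_1,i_2,i_3)$ and put
\[
\ell_k=\|e_{i_k}\t U_k\|,\qquad\omega_k=\sigma\big(\sqrt{r+x}+\ell_k\sqrt p\big),\qquad R_x=\frac1\lambda\sum_k\Big(\ell_k+\frac{\omega_k}\lambda\Big)\omega_{k+1}\omega_{k+2}.
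\]

\begin{theorem}[Entrywise Expansion]\label{thm:entry}
Under Assumption \ref{as:sg}, for $1\le x\le p$, with probability at least $1-Ce^{-x}$ every warm start yields $|(\hat\cT-\cT-\Pi\cZ)_{\mathbf i}|\le C\sqrt r\,R_x$. Under Assumption \ref{as:m4}, the left side is $O_P(R_1)$.
\end{theorem}

Let $f_k=e_{i_{k+1}}\otimes e_{i_{k+2}}$, $h^2=\sum_k\|V_k\t f_k\|^2$, and $\hat s^2=\sum_k\|\hat\Sigma_{k,i_k}^{1/2}\hat V_k\hat V_k\t f_k\|^2$.

\begin{theorem}[Validity of Confidence Intervals]\label{thm:ci}
In the setting of Theorem \ref{thm:cr}, suppose that the rows $i_1,i_2,i_3$ are regular and that $\ell_1\ell_2\ell_3+R_1/\sigma=o(h)$. Then $(\hat\cT_{\mathbf i}-\cT_{\mathbf i})/\hat s\to N(0,1)$ in distribution.
\end{theorem}

\begin{remark}[Signal-Strength Requirement]
If $\ell_k\lesssim p^{-1/2}$, it suffices that $h\gg p^{-3/2}+\sigma/(\lambda\sqrt p)$. At $\lambda/\sigma\approx p^{3/4}$ this is $h\gg p^{-5/4}$. The intervals of \citet{AZ} need $h\gg p^{-9/8}$ up to logarithms, although their Gaussian limit needs only $p^{-5/4}$. Theorem \ref{thm:ci} closes that gap.
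\end{remark}

\section{Application to General Linear Functionals}\label{sec:debias}
The hard instance in Theorem \ref{thm:lower}(b) is concentrated on a single fiber, where signal and noise variance cannot be separated. When the residuals $\hat\cZ$ approximate $\cZ$ well entrywise, the term $\ell p$ can be removed. Let $\eta=2e^{\mathrm i\phi}$, where $\phi$ has density $(1+\cos\phi)/(2\pi)$ on $[-\pi,\pi]$. Then
\begin{equation}\label{eq:eta}
\E\eta=1,\qquad\E\eta^m=0\quad(m\ge2).
\end{equation}
Multiplying the noise entries by independent copies of $\eta$ and averaging therefore removes, from any polynomial in $\cZ$, every monomial that repeats an entry. The nonconstant monomials that survive have mean zero for every variance profile.

The limiting \texttt{HOOI} fit and its mode-$k$ projector, as functions of the input tensor, extend holomorphically to complex inputs near $\hat\cT$. The extensions $\mathcal F$ and $\mathcal P_k$ are computed from the data by a geometrically convergent iteration (Appendix \ref{app:debias}). With independent tensors $\eta^1,\dots,\eta^{p^2}$ of i.i.d.\ copies of $\eta$, define
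\[
\tilde\cT=\frac1{p^2}\sum_b\operatorname{Re}\mathcal F(\hat\cT+\eta^b\circ\hat\cZ),\qquad\tilde P_k=\frac1{p^2}\sum_b\operatorname{Re}\mathcal P_k(\hat\cT+\eta^b\circ\hat\cZ).
\]

\begin{theorem}[Expansion in Every Direction]\label{thm:debias}
Suppose that Assumption \ref{as:sg} holds with fixed ranks, and put $\varepsilon=\frac{\sigma\sqrt p}{\lambda}\big(\sigma+\sqrt p\,\|\hat\cT-\cT\|_{\max}\big)$. The estimators are well defined with probability tending to one. For every deterministic $\cA$ with $\|\cA\|_F=1$ and every deterministic unit vector $a$,
\begin{align*}
\langle\cA,\tilde\cT-\cT\rangle&=\langle\Pi\cA,\cZ\rangle+O_P\big(\varepsilon+\sigma\|\Pi\cA\|_F/\sqrt p\big),\\
a\t(\tilde P_kU_k-U_k)\Lambda_k&=a\t(I-U_kU_k\t)Z_kV_k+O_P\big(\varepsilon+\sigma/\sqrt p\big).
\end{align*}
\end{theorem}

\begin{remark}[Size of the Remainder]
Apply Theorem \ref{thm:entry} with $x=4\log p$ to all entries. If $\max_k\|U_k\|_{2,\infty}\lesssim p^{-1/3}$, it gives $\|\hat\cT-\cT\|_{\max}=O_P(\sigma/\sqrt p)$, so $\varepsilon=O_P(\sigma^2\sqrt p/\lambda)$. The remainder is then $o_P(\sigma\|\Pi\cA\|_F)$ whenever $\|\Pi\cA\|_F\gg\sigma\sqrt p/\lambda$, with no rank or sparsity condition on $\cA$. If two modes satisfy $\|U_k\|_{2,\infty}\lesssim p^{-1/2}$ and the third is arbitrary, then $\varepsilon=O_P(\sigma^2\sqrt p\log p/\lambda)$.
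\end{remark}

\section{Related Work}\label{sec:related}
The statistical and computational limits of tensor SVD are due to \citet{ZX}, and \citet{Luo} give deterministic perturbation bounds for \texttt{HOOI}. \citet{XZZ} develop inference under Gaussian noise. The closest work is \citet{AZ}, whose leading terms and plug-in variances we use. \citet{XCH} treat linear functionals under subgaussian noise with equal variances. They need $\lambda/\sigma\gtrsim p^{3/4}$ for low-rank functionals and $\lambda/\sigma\gtrsim p$ for general ones, and in the latter case they need no incoherence.

For heteroskedastic noise, \citet{ZCW} impute the diagonal of the Gram matrix iteratively. \citet{ZC} add deflation and obtain, under incoherence, $\ell_2$ bounds for \texttt{HOOI} that are free of $\kappa$. Like them, we compare the Gram matrix with that of $Y_kV_k$. \citet{AY} study rank-one estimation under i.i.d.\ heavy-tailed noise and identify the special role of the fourth moment. For matrices, the second-order bias of eigenvectors is studied by \citet{XZ} and \citet{LWW}.

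Our proofs use the graph coordinates of \citet{Stewart}, weighted by the singular values in the spirit of \citet{Tong}. That the curvature of the Tucker manifold is controlled by $\lambda$ alone goes back to \citet{KL}. The leave-one-out method follows \citet{Abbe} and \citet{AZ22}, but we apply it once, to a fixed point, and not along the iterates. Adding imaginary noise to cancel Gaussian bias is an idea of \citet{Stef}, and discarding repeated entries underlies the self-avoiding walk estimators of \citet{DHS}. Other higher-order bias corrections appear in \citet{ZLZ}, \citet{Kol}, and \citet{CK}. The multipliers \eqref{eq:eta} achieve such a correction from one observation with unknown variances.

\section{Discussion}\label{sec:disc}
For fixed rank, we have determined the signal strength that the first-order expansion requires and, for equal dimensions, the order of its remainder. We do not claim that the dependence on a growing rank is optimal, and Theorems \ref{thm:cr}, \ref{thm:ci}, and \ref{thm:debias} are proved for fixed rank only. Noise with fewer than four moments is not covered, and \citet{AY} show that least squares is then suboptimal. Unknown ranks and tensors of higher order are also left open.

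\appendix

\section{Analysis Preliminaries}
Let $Q_k^0=U_{k+1}U_{k+1}\t\otimes U_{k+2}U_{k+2}\t$, so that $Q_k^0V_k=V_k$. Suppose that every vector in the range of a matrix $M$, reshaped to $p_{k+1}\times p_{k+2}$, has rank at most $2r$. Duality between the spectral and nuclear norms gives
\begin{equation}\label{eq:lowrank}
\|a\t Z_kM\|\le\sqrt{2r}\,\|\cZ\times_ka\t\|\,\|M\|,\qquad\|Z_kM\|\le\sqrt{2r}\,\|\cZ\|\,\|M\|.
\end{equation}
This applies to any $M=(P\otimes P')M_0$ with $\operatorname{rank}P\le r$, and to the difference of two such matrices.

\subsection{Noise Bounds}
\begin{lemma}\label{lem:noise}
Let $z\t$ be a row of $Z_k$, let $M$ be a fixed real matrix, and let $a$ be a fixed real unit vector.

\emph{(a)} Suppose that the entries of $\cZ$ have $\psi_2$ norm at most $\sigma$. For $x\ge1$, with probability at least $1-Ce^{-x}$,
\[
\|\cZ\|+\|Z_kQ_k^0\|\lesssim\sigma\sqrt{p+x},\qquad\|z\t M\|\lesssim\sigma\|M\|\sqrt{\operatorname{rank}M+x}.
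\]
With probability at least $1-Ce^{-p_k}$, $\|\off(Z_kZ_k\t)\|\lesssim\sigma^2p_*$.

\emph{(b)} Suppose that the fourth moments are at most $\sigma^4$ and the ranks are fixed. Then $\E\|z\t M\|^2\le\sigma^2\|M\|_F^2$ and
\[
\E\|Z_kQ_k^0\|+\E\|\cZ\times_ka\t\|\lesssim\sigma\sqrt p,\qquad\E\|\cZ\|\lesssim\sigma\sqrt{p_*},\qquad\E\|\off(Z_kZ_k\t)\|\lesssim\sigma^2p_* .
\]
\end{lemma}

\begin{proof}
Take $\sigma=1$, and let $Z_k$ be $n\times m$.

(a) Up to constants, the first three norms are maxima of subgaussian linear forms over nets of log-cardinality $O(p)$, $O(p_k+r^2)$, and $O(\operatorname{rank}M)$, so a union bound applies. For a unit vector $a$, $a\t\off(Z_kZ_k\t)a$ is a centered quadratic form with matrix $I_m\otimes\off(aa\t)$. This matrix has spectral norm at most $1$ and Frobenius norm at most $\sqrt m$. The Hanson--Wright inequality \citep{RV} bounds the tail at level $s$ by $2\exp(-c\min\{s^2/m,s\})$. A net of size $9^n$ gives the bound $C(\sqrt{mn}+n)$.

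(b) We use two results on a matrix $A$ with independent centered entries. By \citet{Lat},
\[
\E\|A\|\lesssim\max_i\Big(\sum_j\E A_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_i\E A_{ij}^2\Big)^{1/2}+\Big(\sum_{i,j}\E A_{ij}^4\Big)^{1/4}.
\]
By \citet[Theorem 1.1]{Ver}, if $\E|A_{ij}|^{9/2}\le1$, $B$ is fixed, and $AB$ has at most $n$ rows and $n$ columns, then $\E\|AB\|\lesssim\sqrt n\,\|B\|$.

The bounds on $z\t M$ and $Z_kQ_k^0$ follow by computing expected squared Frobenius norms. The matrix $\cZ\times_ka\t$ has independent entries with fourth moments at most $3$, so Lata{\l}a's inequality applies to it. To bound $\|\cZ\|$, take $k$ with $p_k$ largest, split each entry at the level $H=\max\{1,(m/n)^{1/4}\}$, and center both parts. By (a), the bounded part has expected norm $O(H\sqrt n)$. The other part has variances at most $H^{-2}$, so its matricization has expected norm $O(\sqrt m/H+\sqrt n+(mn)^{1/4})$. Both are $O(\sqrt{p_*})$.

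For the last bound write $A=Z_k$. For a uniformly random set $S$ of rows, let $A_S$ keep the rows in $S$ and set the others to zero. Then $\off(AA\t)=4\E_S[A_SA_{S^c}\t]$, and given $S$ the two factors are independent. If $m\le n$, Lata{\l}a's inequality gives $\E\|A_SA_{S^c}\t\|\lesssim n$. Otherwise let $L\ge1$ be the least integer with $2^L\ge(m/n)^{1/4}$. Write $A=\sum_{j=0}^LA^{(j)}$, where $A^{(j)}$ is the centered part of $A$ with magnitudes in $(2^{j-1},2^j]$. The lower limit is dropped for $j=0$ and the upper limit for $j=L$. The entries of $A^{(j)}$ have variance $O(4^{-j})$ and bounded fourth moment, so $\E\|A^{(j)}\|\lesssim2^{-j}\sqrt m$. For $j<L$ their $L^{9/2}$ norm is $O(2^{j/9})$. Conditioning on the second factor gives
\[
\E\|A_S^{(j)}(A_{S^c}^{(j')})\t\|\lesssim2^{j/9-j'}\sqrt{mn}\qquad(j\le j',\ j<L).
\]
The terms with $j>j'$ are symmetric, and the term $j=j'=L$ is $O(4^{-L}m)=O(\sqrt{mn})$. The sum of all terms is $O(\sqrt{mn})$.
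\end{proof}

\subsection{Proof of Theorem \ref{thm:init}}
Put $\tau=\sqrt r\|\cZ\|$, and let $S$ be the $i$th mode-$k$ slice of $\cZ$, so that $\|S\|\le\|\cZ\|$. The number $d_{k,i}$ is the squared Frobenius distance from the slice of $\cY$ to the matrices of rank at most $r$. The slice of $\cT$ is such a matrix. Hence $d_{k,i}$ is at most $\|S\|_F^2$, and at least the squared distance from $S$ to the matrices of rank at most $2r$. This gives
\[
0\le(Z_kZ_k\t)_{ii}-d_{k,i}\le2r\|S\|^2\le2\tau^2 .
\]
Let $M=Y_kV_k=U_k\Lambda_k+Z_kV_k$. Then $Y_kY_k\t=MM\t+Z_kZ_k\t-Z_kV_kV_k\t Z_k\t$, and $\|Z_kV_k\|^2\le2\tau^2$ by \eqref{eq:lowrank}. Therefore
\[
\|Y_kY_k\t-\diag(d_{k,\cdot})-MM\t\|\le\|\off(Z_kZ_k\t)\|+4\tau^2 .
\]
If $\tau\le\lambda/4$, the singular values of $M$ are at least $\lambda/2$, and its range is within $\sin\Theta$ distance $C\tau/\lambda$ of $U_k$. The Davis--Kahan theorem then gives
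\[
\|\sin\Theta(\hat U_k^{(0)},U_k)\|\lesssim\tau/\lambda+\|\off(Z_kZ_k\t)\|/\lambda^2 ,
\]
and (a) and (b) follow from Lemma \ref{lem:noise}.

For (c), let $\cD$ be the least squares fit minus $\cT$. It is a sum of at most $4r^2$ orthogonal rank-one tensors, so $\|\cD\|_F^2\le2\langle\cZ,\cD\rangle\le4r\|\cZ\|\|\cD\|_F$. Each $\sin\Theta$ distance is thus at most $\|\cD\|_F/\lambda\le4r\|\cZ\|/\lambda$. \qed

\subsection{A Contraction in Weighted Coordinates}
Let $\mathbb B$ be the set of triples $\Xi$ of $p_k\times r_k$ matrices with $U_k\t\Xi_k=0$ and $|\Xi|:=\max_k\|\Xi_k\|\le c_0\lambda$. For $\Xi\in\mathbb B$ define
\begin{gather*}
X_k=\Xi_k\Lambda_k\inv,\qquad G_k=U_k+X_k,\qquad P_k=G_k(G_k\t G_k)\inv G_k\t,\qquad Q_k=P_{k+1}\otimes P_{k+2},\qquad J_k=Z_kQ_k,\\
N_k=Q_kV_k+J_k\t G_k\Lambda_k\inv,\qquad B_k=N_k(V_k\t N_k)\inv,\qquad\Phi_k(\Xi;\cZ)=(I-G_kU_k\t)J_kB_k .
\end{gather*}
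We call $\Xi_k$ the \emph{coordinates} of the range of $G_k$. Only $\Lambda_k\inv$ occurs in these formulas, which is why $\kappa$ plays no role. Note that $U_k\t G_k=I$, $G_k\t G_k=I+X_k\t X_k$, $Q_kN_k=N_k$, and $N_k\Lambda_k=Q_kY_k\t G_k$. In this subsection $\tau$ and $\nu$ are numbers such that
\begin{equation}\label{eq:G1}
\sqrt r\,\|\cZ\|\le\tau\le c_1\lambda,\qquad\max_k\|Z_kQ_k^0\|\le\nu\le2\tau,
\end{equation}
where $c_0$ and then $c_1$ are chosen sufficiently small. Lemmas \ref{lem:contr} and \ref{lem:core} allow $\cZ$ and $\Xi$ to be complex.

\begin{lemma}[Contraction]\label{lem:contr}
Under \eqref{eq:G1}, $\Phi(\cdot;\cZ)$ maps $\mathbb B$ into itself with Lipschitz constant $C\tau/\lambda\le1/2$, and $\Xi\mapsto B_k$ has Lipschitz constant $C/\lambda$. The fixed point $\Xi^*$ satisfies $|\Xi^*|\lesssim\nu$. Whenever $|\Xi|\lesssim\nu$,
\begin{equation}\label{eq:near}
\|J_k\|\lesssim\nu,\qquad\|N_k-V_k\|+\|B_k-V_k\|\lesssim\nu/\lambda .
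\end{equation}
If primes refer to a second pair $(\Xi',\cZ')$ with $\Xi'\in\mathbb B$ and $\sqrt r\|\cZ'\|\le\tau$, then
\begin{equation}\label{eq:lip}
\|B_k-B_k'\|\lesssim\|N_k-N_k'\|,\qquad\|\Phi_k-\Phi_k'\|\lesssim\|J_k-J_k'\|+\tau|\Xi-\Xi'|/\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Since $\|X_k\|\le c_0$, the matrices $G_k$, $(G_k\t G_k)\inv$, $P_k$, and $Q_k$ are bounded and $(C/\lambda)$-Lipschitz in $\Xi$. By \eqref{eq:lowrank}, $J_k$ is $(C\tau/\lambda)$-Lipschitz in $\Xi$. Comparing with $\Xi=0$ gives
\[
\|J_k\|\le\nu+C\tau|\Xi|/\lambda\lesssim\tau,\qquad\|N_k-V_k\|\le C(|\Xi|+\|J_k\|)/\lambda\le1/2 .
\]
Hence $\|(V_k\t N_k)\inv\|\le2$, which gives \eqref{eq:near} and the first bound in \eqref{eq:lip}. Next, $\|N_k-N_k'\|\lesssim(|\Xi-\Xi'|+\|J_k-J_k'\|)/\lambda$. Changing the three factors of $\Phi_k$ one at a time gives the second bound in \eqref{eq:lip}. Taking $\cZ'=\cZ$ gives both Lipschitz constants. Finally, $U_k\t\Phi_k=0$ and $\|\Phi_k\|\lesssim\|J_k\|\lesssim\tau$, so $\Phi$ preserves $\mathbb B$. The fixed point obeys $|\Xi^*|\lesssim\nu+\tau|\Xi^*|/\lambda$, and the last term can be absorbed.
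\end{proof}

\begin{lemma}[Convergence of \texttt{HOOI}]\label{lem:hooi}
Let $\cZ$ be real and satisfy \eqref{eq:G1}. From any warm start, the subspaces after $t\ge2$ sweeps have coordinates $\Xi^{(t)}\in\mathbb B$ with $|\Xi^{(t)}-\Xi^*|\lesssim2^{-t}\tau^2/\lambda$.
\end{lemma}

\begin{proof}
Consider an update of mode $k$ while the other two modes are within $\sin\Theta$ distance $1/2$ of the truth. Let $Q$ be the Kronecker product of their projectors, and let $\hat P$ be the new projector. Since $T_kQ$ has rank at most $r_k$, we have $\|(I-\hat P)Y_kQ\|\le\|Z_kQ\|\lesssim\tau$, and so $\|(I-\hat P)U_k\Lambda_kV_k\t Q\|\lesssim\tau$. The singular values of $QV_k$ are at least $3/4$. Therefore $\|(I-\hat P)U_k\Lambda_k\|\lesssim\tau$.

In particular, the new subspace is again within distance $1/2$. It is the range of $G_k=\hat U_k(U_k\t\hat U_k)\inv$, and $\|G_k\|\le2$. Because $(I-G_kU_k\t)\hat P=0$, its coordinates are
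\[
\Xi_k=(G_k-U_k)\Lambda_k=-(I-G_kU_k\t)(I-\hat P)U_k\Lambda_k,
\]
of norm $O(\tau)$. Thus the iterates stay in $\mathbb B$ from the end of the first sweep.

Now let $\Xi$ be the triple just after a later update of mode $k$. The range of $G_k$ is invariant under $Y_kQ_kY_k\t$, so $(I-G_kU_k\t)Y_kN_k=0$. Since $(I-G_kU_k\t)T_k=-\Xi_kV_k\t$, this says that $\Xi_k=\Phi_k(\Xi;\cZ)$. Hence $\|\Xi_k-\Xi_k^*\|\le\rho|\Xi-\Xi^*|$ with $\rho=C\tau/\lambda\le1/2$, which forces $\|\Xi_k-\Xi_k^*\|\le\rho\max_{l\ne k}\|\Xi_l-\Xi_l^*\|$. It follows that $|\Xi^{(t)}-\Xi^*|\lesssim\tau\rho^{t-1}$.
\end{proof}

Let $\cC=\tk{\cT}{U\t}$ be the core tensor, so that $C_k=\Lambda_kV_k\t(U_{k+1}\otimes U_{k+2})$. Put $G_k^+=(G_k\t G_k)\inv G_k\t$ and $\hat\cC=\tk{\cY}{G^+}$, so that $\tk{\cY}{P}=\tk{\hat\cC}{G}$.

\begin{lemma}[Core Tensor]\label{lem:core}
Under \eqref{eq:G1}, if $|\Xi|\lesssim\nu$, then $\|\hat\cC-\cC-\tk{\cZ}{U\t}\|\lesssim\nu^2/\lambda$. For fixed ranks, also $\|\tk{\cY}{P}-\cT\|_F\lesssim\nu$.
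\end{lemma}

\begin{proof}
The signal contributes $\tk{\cC}{(G\t G)\inv}$ to $\hat\cC$. The matrix $((G_k\t G_k)\inv-I)\Lambda_k=-(G_k\t G_k)\inv X_k\t\Xi_k$ has norm $O(\nu^2/\lambda)$. Replacing the factors by identities one at a time therefore costs $O(\nu^2/\lambda)$. For the noise, expand in the differences $G_k^+-U_k\t$, which have norm $O(\nu/\lambda)$. Terms with one difference are $O(\nu^2/\lambda)$ by the bound on $Z_kQ_k^0$. Terms with more are $O(\tau\nu^2/\lambda^2)$. For the last claim, $\|\hat\cC-\cC\|_F\lesssim\nu$, and replacing $U_k$ by $G_k$ in $\tk{\cC}{U}$, one mode at a time, costs $O(\|X_k\Lambda_k\|_F)=O(\nu)$.
\end{proof}

\section{Proof of the First-Order Expansions (Theorems \ref{thm:main} and \ref{thm:entry})}
\subsection{Preliminary Lemma: Leaving Out One Slice}\label{app:good}
Fix $k$ and $i$, and let $z\t=e_i\t Z_k$. Let $\cZ'$ be $\cZ$ with this slice set to zero. For numbers $\beta\le\nu\le\tau$, the \emph{good event} consists of \eqref{eq:G1} and the two conditions below. The first is
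\begin{equation}\label{eq:G2}
\|\cZ\times_ka\t\|\le\nu\quad\text{for $a=e_i$ and for all unit $a$ in the range of $U_k$}.
\end{equation}
Together, \eqref{eq:G1} and \eqref{eq:G2} imply that $\cZ'$ satisfies \eqref{eq:G1} with $2\nu$ in place of $\nu$. Whenever it does, we use primes for its fixed point and the associated matrices. These depend only on $\cZ'$, which is independent of $z$, and $\|B_k'-V_k\|\lesssim\nu/\lambda$. The second condition is
\begin{equation}\label{eq:G3}
\|z\t Q_k'\|\le\nu,\qquad\|z\t V_k\|\le\beta,\qquad\|z\t(B_k'-V_k)\|\le\beta\nu/\lambda .
\end{equation}
We bound the probability of the good event by Lemma \ref{lem:noise}, conditioning on $\cZ'$ for \eqref{eq:G3}.
\begin{itemize}
\item Under Assumption \ref{as:sg}, take $\beta=K\sigma\sqrt{r+x}$, $\nu=2K\sigma\sqrt p$, and $\tau=\sqrt r\,\nu$, with $K$ a large absolute constant. Since $Q_k'$ has rank at most $r^2\le p$, the probability is at least $1-Ce^{-x}$.
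\item Under Assumption \ref{as:m4}, take $\beta=K\sigma$, $\nu=K\sigma\sqrt p$, and $\tau=K\sigma\sqrt{p_*}$. For each fixed $K$ and all large $p$, Markov's inequality gives probability at least $1-C/K$.
\end{itemize}
In both cases $\tau^2\le2p\beta\nu$. By Lemma \ref{lem:hooi}, the coordinates $\Xi=\Xi^{(t)}$ of the output therefore satisfy
\begin{equation}\label{eq:iter}
|\Xi-\Xi^*|\le\beta\nu/\lambda,\qquad|\Xi|\lesssim\nu .
\end{equation}
Unadorned matrices are evaluated at this $\Xi$, and starred ones at $\Xi^*$.

\begin{lemma}\label{lem:row}
Let $\omega=\beta+\ell\nu$. On the good event,
\[
\|e_i\t\Xi_k\|\lesssim\omega,\qquad\|B_k-B_k'\|\lesssim\frac\omega\lambda,\qquad\big\|e_i\t\Xi_k-e_i\t(I-U_kU_k\t)Z_kV_k\big\|\lesssim\frac{\sqrt r\,\nu\omega}\lambda .
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}
Let $H_k=(I+X_k\t X_k)^{-1/2}$. The matrix $G_kH_k$ is an orthonormal basis of the estimated subspace, and $U_k\t G_kH_k=H_k$ is positive definite. Hence $\hat U_kW_k\t=G_kH_k$, and
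\[
(\hat U_kW_k\t-U_k)\Lambda_k=\Xi_k+G_k(H_k-I)\Lambda_k .
\]
We can write $H_k^{\pm1}-I=\varphi_\pm(X_k\t X_k)X_k\t X_k$ with $|\varphi_\pm|\le1/2$ on $[0,\infty)$. Since $X_k\Lambda_k=\Xi_k$,
\begin{equation}\label{eq:H}
\|(H_k^{\pm1}-I)\Lambda_k\|\le\|X_k\|\|\Xi_k\|\lesssim\nu^2/\lambda .
\end{equation}
By Lemma \ref{lem:row}, $\|e_i\t G_k\|\lesssim\ell+\omega/\lambda\lesssim\omega/\nu$. So row $i$ of $G_k(H_k-I)\Lambda_k$ is $O(\nu\omega/\lambda)$, and the last bound of Lemma \ref{lem:row} gives $\|e_i\t\Psi_k\Lambda_k\|\lesssim\sqrt r\,\nu\omega/\lambda$. Substituting the two choices of $\beta$ and $\nu$ proves (a) and (b). \qed

\subsection{Proof of Theorem \ref{thm:entry}}\label{app:entry}
Work on the good events of the three rows. The corresponding values of $\omega$ equal $\omega_k$ up to constants, with $x=1$ under Assumption \ref{as:m4}. Let $u_k$, $\xi_k$, $y_k$, and $g_k=u_k+y_k$ be row $i_k$ of $U_k$, $\Xi_k$, $X_k$, and $G_k$. Put $\bar\ell_k=\ell_k+\omega_k/\lambda$ and $v_k=V_k\t f_k$. Then
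\[
\|\xi_k\|\lesssim\omega_k,\quad\|y_k\|\lesssim\omega_k/\lambda,\quad\|g_k\|\lesssim\bar\ell_k,\quad\nu\bar\ell_k\lesssim\omega_k,\quad\|v_k\|\le\ell_{k+1}\ell_{k+2}.
\]
We have $\hat\cT_{\mathbf i}=\hat\cC(g_1,g_2,g_3)$. By Lemma \ref{lem:core}, replacing $\hat\cC$ by $\cC+\tk{\cZ}{U\t}$ costs $O(\nu^2\bar\ell_1\bar\ell_2\bar\ell_3/\lambda)=O(R_x)$. The tensor $\tk{\cZ}{U\t}$ has norm at most $\nu$. Replacing each $g_k$ by $u_k$ in its trilinear form therefore costs $O(\sum_k\nu\omega_k\bar\ell_{k+1}\bar\ell_{k+2}/\lambda)=O(R_x)$, and leaves $\tk{\cZ}{UU\t}_{\mathbf i}$.

It remains to expand $\cC(g_1,g_2,g_3)$. We use
\[
\cC(y_1,b,c)=\xi_1\t V_1\t(U_2b\otimes U_3c)
\]
and its analogues in the other modes. The term with no $y_k$ is $\cT_{\mathbf i}$. Terms with at least two are $O(R_x)$. The term with $y_k$ alone is $\xi_k\t v_k$. By Lemma \ref{lem:row}, it differs from $e_{i_k}\t(I-U_kU_k\t)Z_kV_kv_k$ by $O(\sqrt r\,\nu\omega_k\ell_{k+1}\ell_{k+2}/\lambda)=O(\sqrt rR_x)$. The four linear terms sum to $(\Pi\cZ)_{\mathbf i}$. \qed

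\subsection{Proof of Lemma \ref{lem:row}}
\textbf{Step 1: The deleted row.} Row $i$ of $J_k'$ vanishes, so the fixed point equation gives $e_i\t\Xi_k'=-e_i\t G_k'U_k\t J_k'B_k'$. By \eqref{eq:near}, $\|e_i\t G_k'\|\le\ell+C(\nu/\lambda)\|e_i\t G_k'\|$. Therefore
\[
\|e_i\t P_k'\|\le\|e_i\t G_k'\|\le2\ell,\qquad\|e_i\t\Xi_k'\|\lesssim\ell\nu .
\]

\textbf{Step 2: Restoring the slice.} Keep $\Xi'$ fixed and change $\cZ'$ to $\cZ$. For $l\ne k$, the change in $J_l$ is a Kronecker product of $e_i\t P_k'$ with the slice (or its transpose) times a projector. Its norm is at most $2\ell\nu$ by \eqref{eq:G2}, so $\Phi_l$ changes by $O(\ell\nu)$ by \eqref{eq:lip}.

In mode $k$, the matrix $N_k$ changes by $Q_k'z\,e_i\t G_k'\Lambda_k\inv$, which has norm at most $2\ell\nu/\lambda$ by \eqref{eq:G3}. Thus $B_k'$ changes to a matrix $B_k''$ with $\|B_k''-B_k'\|\lesssim\ell\nu/\lambda$. The change in $\Phi_k$ is
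\[
(I-G_k'U_k\t)\big[Z_kQ_k'(B_k''-B_k')+e_iz\t B_k'\big],
\]
which has norm $O(\tau\ell\nu/\lambda+\beta)$. Hence $|\Phi(\Xi';\cZ)-\Xi'|\lesssim\omega$. Lemma \ref{lem:contr} and Step 1 now give
\[
|\Xi^*-\Xi'|\lesssim\omega,\qquad\|B_k^*-B_k'\|\lesssim\omega/\lambda,\qquad\|e_i\t\Xi_k^*\|\lesssim\omega .
\]

\textbf{Step 3: The expansion.} Since $J_k^*B_k^*=Z_kB_k^*$, the fixed point equation yields
\begin{align*}
e_i\t\Xi_k^*-e_i\t(I-U_kU_k\t)Z_kV_k={}&z\t(B_k'-V_k)+z\t(B_k^*-B_k')\\
&-e_i\t U_kU_k\t Z_k(B_k^*-V_k)-e_i\t X_k^*U_k\t J_k^*B_k^* .
\end{align*}
The first term is at most $\beta\nu/\lambda$ by \eqref{eq:G3}. By \eqref{eq:lowrank} and \eqref{eq:G2}, the second is $O(\sqrt r\,\nu\omega/\lambda)$. By the same bounds and \eqref{eq:near}, the third is $O(\ell\sqrt r\,\nu^2/\lambda)$. The fourth is $O(\omega\nu/\lambda)$. This proves all three claims at $\Xi^*$, and \eqref{eq:iter} transfers them to $\Xi$. \qed

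\section{Proof of Validity of Confidence Sets (Theorems \ref{thm:cr} and \ref{thm:ci})}
Taking $x$ or $K$ to be a large constant, we may work on the good events, where $\nu\asymp\sigma\sqrt p$ and $\omega\asymp\sigma(1+\ell\sqrt p)$.

\subsection{Proof of Theorem \ref{thm:cr}}
We drop the index $k$. Let $S=V\t\E[zz\t]V$, whose eigenvalues are of order $\sigma^2$. The sum of the fourth powers of the row norms of $V$ is at most $r\|V\|_{2,\infty}^2\to0$. Lyapunov's theorem and Chebyshev's inequality therefore give
\[
S^{-1/2}V\t z\to N(0,I),\qquad V\t\diag(z)^2V=S+o_P(\sigma^2).
\]
Also $e_i\t UU\t ZV=O_P(\ell\sigma)$. By Theorem \ref{thm:main} and \eqref{eq:reg},
\[
\zeta:=\Lambda(\hat UW\t-U)\t e_i=V\t z+o_P(\sigma).
\]
The statistic in the theorem equals $\zeta\t(\hat B\t\hat\Sigma\hat B)\inv\zeta$, where $\hat B=\hat V\hat\Lambda\inv W\t\Lambda$. We have $W\hat\Lambda\hat V\t=HG\t YQ=H\Lambda N\t$. Taking pseudoinverses and using \eqref{eq:near} and \eqref{eq:H},
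\[
\hat B=B\,(V\t N)(N\t N)\inv\,\Lambda\inv H\inv\Lambda=B(I+o_P(1)).
\]
It therefore suffices to prove
\begin{equation}\label{eq:var}
B\t\hat\Sigma B=S+o_P(\sigma^2).
\end{equation}
Let $\hat z=\hat Z\t e_i$. Since $\hat T=GU\t\hat T$, we have $(z-\hat z)\t=e_i\t GU\t(\hat T-T)+e_i\t\Xi V\t$. By Lemmas \ref{lem:core} and \ref{lem:row}, $\|z-\hat z\|\lesssim\omega$. Moreover $\|z\|_{\max}\le\nu$ by \eqref{eq:G2}. Hence
\begin{align*}
\|\diag(\hat z)B-\diag(z)V\|_F&\le\|\hat z-z\|\,\|B\|_{2,\infty}+\|z\|_{\max}\|B-B'\|_F+\|\diag(z)(B'-V)\|_F\\
&=O_P\big(\omega(\|V\|_{2,\infty}+\nu/\lambda)+\nu\omega/\lambda+\sigma\nu/\lambda\big),
\end{align*}
where the last term is bounded through its second moment given $\cZ'$. By \eqref{eq:reg} this is $o_P(\sigma)$, and \eqref{eq:var} follows. \qed

\subsection{Proof of Theorem \ref{thm:ci}}
We use the notation of Appendix \ref{app:entry}, and write $z_k$ and $S_k$ for the quantities above in mode $k$. Put $L=\sum_kz_k\t V_kv_k$ and $s^2=\sum_kv_k\t S_kv_k\asymp\sigma^2h^2$. The difference $(\Pi\cZ)_{\mathbf i}-L$ is centered, with standard deviation at most $\sigma(\ell_1\ell_2\ell_3+h\sum_k\ell_k)=o(s)$. By Theorem \ref{thm:entry}, $\hat\cT_{\mathbf i}-\cT_{\mathbf i}=L+o_P(s)$.

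The first two summands of $L$ share only the fiber $(i_1,i_2,\cdot)$. On it their coefficient vectors have norms at most $\ell_2\|v_1\|$ and $\ell_1\|v_2\|$, so their covariance is $o(s^2)$. The other pairs are similar, so $\operatorname{Var}L=(1+o(1))s^2$. Every coefficient of $L$ is at most $h\sum_k\|V_k\|_{2,\infty}=o(h)$, and Lyapunov's theorem gives $L/s\to N(0,1)$.

It remains to show that $\hat s/s\to1$. The range of $B_1$ lies in that of $G_2\otimes G_3$, so $B_1\t f_1=B_1\t(U_2g_2\otimes U_3g_3)$. Likewise $v_1=V_1\t(U_2u_2\otimes U_3u_3)$. Thus
\[
\|B_1\t f_1-v_1\|\lesssim(\nu\bar\ell_2\bar\ell_3+\omega_2\bar\ell_3+\omega_3\bar\ell_2)/\lambda\lesssim R_1/\sigma=o(h),
\]
and the same holds in the other modes. Since $\hat V_k\hat V_k\t=B_k(B_k\t B_k)\inv B_k\t$, we get $\hat V_k\hat V_k\t f_k=B_k(v_k+o_P(h))$. Now \eqref{eq:var} gives $\hat s^2=s^2+o_P(\sigma^2h^2)$. \qed

\section{Proof of Theorem \ref{thm:debias}}\label{app:debias}
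\textbf{Step 1: Holomorphic extension.} Let $\lambda_0=c_1\lambda/\sqrt r$. On the complex ball $\|\cE\|<\lambda_0$, the iterates of $\Phi(\cdot;\cE)$ from $0$ are holomorphic in $\cE$ and converge uniformly by Lemma \ref{lem:contr}. At their limit, define the holomorphic maps
\[
\mathcal P_k(\cT+\cE)=P_k,\qquad\mathcal F(\cT+\cE)=\tk{\cT+\cE}{P}.
\]
Put $\cD=\hat\cT-\cT$. With probability tending to one, $\|\cZ\|+\|\cD\|_F\lesssim\sigma\sqrt p$ by Lemmas \ref{lem:noise} and \ref{lem:core}. Then $\hat\cT$ has the same ranks as $\cT$, with singular values at least $\lambda/2$. So the same construction can be carried out with $\hat\cT$ in place of $\cT$, and this version uses only the data. Both versions are defined on the intersection of two balls, which is convex and contains $\hat\cT$. By Lemma \ref{lem:hooi}, at its real points both equal the limit of \texttt{HOOI} started at $\hat U$. They therefore agree on the whole intersection.

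\textbf{Step 2: Taylor bounds.} Let $f(\cE)$ be either $\langle\cA,\mathcal F(\cT+\cE)-\cT\rangle$ or a coordinate of $a\t(\mathcal P_k(\cT+\cE)U_k-U_k)\Lambda_k$. Apply Lemmas \ref{lem:contr} and \ref{lem:core} with $\tau=\sqrt r\|\cE\|$ and $\nu=2\tau$. They give $\Xi_k^*=(I-U_kU_k\t)E_kV_k+O(\|\cE\|^2/\lambda)$ and hence $\mathcal F(\cT+\cE)-\cT=\Pi\cE+O(\|\cE\|^2/\lambda)$. Also
\[
(P_kU_k-U_k)\Lambda_k=\Xi_k^*+G_k((G_k\t G_k)\inv-I)\Lambda_k=\Xi_k^*+O(\|\cE\|^2/\lambda).
\]
Thus $|f|\lesssim\lambda$ on the ball, and $f=\sum_{m\ge1}f_{(m)}$ with $f_{(m)}$ homogeneous of degree $m$. The linear part is $f_{(1)}(\cE)=\langle\mathcal L,\cE\rangle$, where $\langle\mathcal L,\cZ\rangle$ is the leading term in the theorem. Here $\mathcal L=\Pi\cA$ in the first case and $\|\mathcal L\|_F\le1$ in the second. Cauchy's estimates give, for all complex $\cE$ and $\mathcal X$,
\begin{equation}\label{eq:cauchy}
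|f_{(m)}(\cE)|\lesssim\lambda\Big(\frac{\|\cE\|}{\lambda_0}\Big)^m,\qquad|\langle\nabla f_{(m)}(\cE),\mathcal X\rangle|\lesssim\Big(\frac{2\|\cE\|}{\lambda_0}\Big)^{m-1}\|\mathcal X\| .
\end{equation}
Put $\rho=C\sigma\sqrt p/\lambda\le1/2$, $L=\lceil\log_2p\rceil+1$, and $F=\sum_{m=2}^Lf_{(m)}$.

\textbf{Step 3: Replacing residuals by noise.} The $b$th bootstrap input is $\cT+\cE_b$, where
\[
\cE_b=\eta^b\circ\cZ+(1-\eta^b)\circ\cD=\cZ+(\eta^b-1)\circ\hat\cZ .
\]
Apply Lemma \ref{lem:noise}(a) to real and imaginary parts, conditionally on the data for the second bound below. With probability tending to one, for all $b$,
\[
\|\eta^b\circ\cZ\|\lesssim\sigma\sqrt p,\qquad\|(1-\eta^b)\circ\cD\|\lesssim\min\{\sqrt p\,\|\cD\|_{\max},\|\cD\|_F\}.
\]
So all inputs lie in both balls of Step 1, and \eqref{eq:cauchy} gives
\[
f(\cE_b)=\langle\mathcal L,\cE_b\rangle+F(\eta^b\circ\cZ)+O\big(\rho\sqrt p\,\|\cD\|_{\max}+\lambda\rho^{L+1}\big).
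\]
The error term is $O(\varepsilon)$. Given the data, the average of $\langle\mathcal L,\cE_b\rangle$ over $b$ has mean $\langle\mathcal L,\cZ\rangle$. Its variance is at most $3p^{-2}\|\mathcal L\|_F^2\|\hat\cZ\|_{\max}^2\lesssim\sigma^2\|\mathcal L\|_F^2/p$. It remains to show that the average of $F(\eta^b\circ\cZ)$ is $O_P(\sigma\rho)$.

\textbf{Step 4: The multilinear part.} Let $\mathcal G$ have i.i.d.\ circular complex Gaussian entries of variance $\sigma^2$. By Lemma \ref{lem:noise}(a), both $\|\eta^1\circ\cZ\|$ and $\|\mathcal G\|$ have $L^q$ norm $O(\sigma\sqrt p)$ for $q\le2L$. By \eqref{eq:cauchy}, $F(\eta^1\circ\cZ)$ has $L^2$ norm $O(\lambda\rho^2)=O(\sigma\rho\sqrt p)$. The average over $p^2$ draws is thus within $O_P(\sigma\rho)$ of $\E[F(\eta^1\circ\cZ)\mid\cZ]$.

For a set $S$ of entries, let $c_S$ be the coefficient of $\prod_{e\in S}\cE_e$ in $f$. By \eqref{eq:eta},
\[
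\E[F(\eta^1\circ\cZ)\mid\cZ]=\sum_{2\le|S|\le L}c_S\prod_{e\in S}\cZ_e .
\]
These products are orthogonal, so the second moment of the sum is at most $\sum_S|c_S|^2\sigma^{2|S|}$. Distinct monomials in $\mathcal G$ are also orthogonal, including those that repeat entries. Keeping only the squarefree monomials of $f_{(m)}$ gives
\[
\sum_{|S|=m}|c_S|^2\sigma^{2m}\le\sigma^2\,\E\|\nabla f_{(m)}(\mathcal G)\|_F^2\lesssim\sigma^2\rho^{2m-2},
\]
where we used \eqref{eq:cauchy} and $\|\mathcal X\|\le\|\mathcal X\|_F$. The sum over $m\ge2$ is $O(\sigma^2\rho^2)$. Taking real parts completes the proof. \qed

\section{Proofs of Lower Bounds (Theorem \ref{thm:lower})}
In (a) and (b) we construct two parameters that explain the same data, and show that their targets $u+(I-uu\t)Z_1V_1\Lambda_1\inv$ are at least $2\delta$ apart with probability $1-o(1)$. An estimator then misses one of the two targets by $\delta$ with probability at least $1/2-o(1)$. Conditioning on the parameter gives a deterministic instance.

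\textbf{Part (a).} Fix $u=p^{-1/2}(1,\dots,1)\t$, and let $\cT=u\otimes\theta\otimes u$ with $\theta\sim N(2\lambda u,\sigma^2I)$. Since $u$ is fixed, $\check uW_1$ is a function of the data. The target is $u+A\theta/\|\theta\|^2$, where $A=(I-uu\t)(\cZ\times_3u\t)$. The data split into $y=\cY(u,\cdot,u)\sim N(\theta,\sigma^2I)$ and a part that is independent of $(\theta,y)$ and determines $A$.

Draw $\theta'$ independently from the law of $\theta$ given $y$. Then $(\cY,\theta')$ has the same law as $(\cY,\theta)$, and $\theta-\theta'\sim N(0,\sigma^2I)$. With probability $1-o(1)$, both vectors have norm in $[\lambda,3\lambda]$ and entries $O(\lambda/\sqrt p+\sigma\sqrt{\log p})$, and $\|\theta-\theta'\|\ge\sigma\sqrt p/2$. The bound on the entries gives the claim about $\mu_0$. Given $(\theta,\theta')$, the difference of the targets is distributed as
\[
\sigma\Big\|\frac\theta{\|\theta\|^2}-\frac{\theta'}{\|\theta'\|^2}\Big\|(I-uu\t)g=\frac{\sigma\|\theta-\theta'\|}{\|\theta\|\|\theta'\|}(I-uu\t)g,\qquad g\sim N(0,I).
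\]
With probability $1-o(1)$ we have $\|(I-uu\t)g\|_{\max}\ge\sqrt{\log p}$, which gives the required separation.

\textbf{Part (b).} Let $\cT=\theta\otimes e_1\otimes e_1$. Take independent $z_1,z_2\sim N(0,\sigma^2)$ and $g,g'\sim N(0,\frac12\sigma^2I_{p-2})$. The signal and the noise on the fiber $(\cdot,1,1)$ are
\begin{align*}
\theta&=(\lambda\ell,\lambda\sqrt{1-\ell^2},0),&z&=(z_1,z_2,g+g')&&\text{in the first model},\\
\theta&=(\lambda\ell,\lambda\sqrt{1-\ell^2},g),&z&=(z_1,z_2,g')&&\text{in the second}.
\end{align*}
All other noise entries are shared and $N(0,\sigma^2)$, so the data coincide. Put $\gamma=(1+\|g\|^2/\lambda^2)^{1/2}$ and $\zeta=\ell z_1+\sqrt{1-\ell^2}\,z_2$. The first coordinates of the two targets are
\[
\ell+\frac{z_1-\ell\zeta}\lambda\qquad\text{and}\qquad\frac\ell\gamma+\frac{z_1}{\lambda\gamma}-\frac{\ell(\lambda\zeta+g\t g')}{\lambda^2\gamma^3}.
\]
With probability $1-o(1)$ we have $\gamma\le2$ and $1-1/\gamma\asymp\sigma^2p/\lambda^2$. Since $\sigma/\lambda=o(\ell)$, both numbers are positive with probability $1-o(1)$. Their difference is
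\[
(1-1/\gamma)\big(\ell+O_P(\sigma/\lambda)\big)+O_P\big(\ell\sigma^2\sqrt p/\lambda^2\big),
\]
which is at least $c\sigma^2\ell p/\lambda^2$ with probability $1-o(1)$. Comparing $|\check u_1|$ with the two numbers gives the claim, whatever the sign $W_1$.

\textbf{Part (c).} Let $n=p_1p_2p_3$ and $q=K^{-4}/n$. Let each noise entry equal $\pm\lambda$ with probability $q/2$ each, and zero otherwise. Its fourth moment is $q\lambda^4\le\sigma^4$. Let $\cT$ have a single nonzero entry, equal to $\lambda$, at a uniformly random position. With probability
\[
n(1-1/p_1)\,\frac q2\,(1-q)^{n-1}\ge\frac{K^{-4}}{4e},
\]
the noise has exactly one nonzero entry, which is positive and lies in a different mode-one slice. Given such data, each of the two positions is equally likely to be the signal. A unit vector has squared inner product at most $1/2$ with one of two orthonormal vectors, and the claim follows. \qed

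\begin{thebibliography}{99}\small
\bibitem[Abbe et~al.(2020)]{Abbe} E.~Abbe, J.~Fan, K.~Wang, and Y.~Zhong. Entrywise eigenvector analysis of random matrices with low expected rank. \emph{Ann. Statist.} 48, 2020.
\bibitem[Agterberg and Zhang(2022)]{AZ22} J.~Agterberg and A.~R. Zhang. Estimating higher-order mixed memberships via the $\ell_{2,\infty}$ tensor perturbation bound. arXiv:2212.08642.
\bibitem[Agterberg and Zhang(2024)]{AZ} J.~Agterberg and A.~R. Zhang. Statistical inference for low-rank tensors: heteroskedasticity, subgaussianity, and applications. arXiv:2410.06381.
\bibitem[Auddy and Yuan(2022)]{AY} A.~Auddy and M.~Yuan. On estimating rank-one spiked tensors in the presence of heavy tailed errors. \emph{IEEE Trans. Inform. Theory} 68, 2022.
\bibitem[Chang and Kuchibhotla(2026)]{CK} W.~Chang and A.~K. Kuchibhotla. Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470.
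\bibitem[De~Lathauwer et~al.(2000)]{DDV} L.~De~Lathauwer, B.~De~Moor, and J.~Vandewalle. On the best rank-1 and rank-$(R_1,\dots,R_N)$ approximation of higher-order tensors. \emph{SIAM J. Matrix Anal. Appl.} 21, 2000.
\bibitem[Ding et~al.(2020)]{DHS} J.~Ding, S.~B. Hopkins, and D.~Steurer. Estimating rank-one spikes from heavy-tailed noise via self-avoiding walks. \emph{NeurIPS}, 2020.
\bibitem[Koch and Lubich(2010)]{KL} O.~Koch and C.~Lubich. Dynamical tensor approximation. \emph{SIAM J. Matrix Anal. Appl.} 31, 2010.
\bibitem[Koltchinskii(2022)]{Kol} V.~Koltchinskii. Estimation of smooth functionals of covariance operators: jackknife bias reduction and bounds in terms of effective rank. arXiv:2205.10280.
\bibitem[Lata{\l}a(2005)]{Lat} R.~Lata{\l}a. Some estimates of norms of random matrices. \emph{Proc. Amer. Math. Soc.} 133, 2005.
\bibitem[Liu et~al.(2026)]{LWW} F.~Liu, K.~Wang, and W.~Wang. Geometric bias in eigenspace perturbation under random heterogeneous noise. arXiv:2606.11263.
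\bibitem[Luo et~al.(2021)]{Luo} Y.~Luo, G.~Raskutti, M.~Yuan, and A.~R. Zhang. A sharp blockwise tensor perturbation bound for orthogonal iteration. \emph{J. Mach. Learn. Res.} 22, 2021.
\bibitem[Rudelson and Vershynin(2013)]{RV} M.~Rudelson and R.~Vershynin. Hanson--Wright inequality and sub-gaussian concentration. \emph{Electron. Commun. Probab.} 18, 2013.
\bibitem[Stefanski(1989)]{Stef} L.~A. Stefanski. Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. \emph{Comm. Statist. Theory Methods} 18, 1989.
\bibitem[Stewart(1973)]{Stewart} G.~W. Stewart. Error and perturbation bounds for subspaces associated with certain eigenvalue problems. \emph{SIAM Rev.} 15, 1973.
\bibitem[Tong et~al.(2022)]{Tong} T.~Tong, C.~Ma, A.~Prater-Bennette, E.~Tripp, and Y.~Chi. Scaling and scalability: provable nonconvex low-rank tensor estimation from incomplete measurements. \emph{J. Mach. Learn. Res.} 23, 2022.
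\bibitem[Vershynin(2011)]{Ver} R.~Vershynin. Spectral norm of products of random and deterministic matrices. \emph{Probab. Theory Related Fields} 150, 2011.
\bibitem[Xia et~al.(2022)]{XZZ} D.~Xia, A.~R. Zhang, and Y.~Zhou. Inference for low-rank tensors---no need to debias. \emph{Ann. Statist.} 50, 2022.
\bibitem[Xie and Zhang(2024)]{XZ} F.~Xie and Y.~Zhang. Higher-order entrywise eigenvectors analysis of low-rank random matrices: bias correction, Edgeworth expansion, and bootstrap. arXiv:2401.15033.
\bibitem[Xu et~al.(2025)]{XCH} K.~Xu, E.~Chen, and Y.~Han. Statistical inference for low-rank tensor models. arXiv:2501.16223.
\bibitem[Zhang et~al.(2022)]{ZCW} A.~R. Zhang, T.~T. Cai, and Y.~Wu. Heteroskedastic PCA: algorithm, optimality, and applications. \emph{Ann. Statist.} 50, 2022.
\bibitem[Zhang and Xia(2018)]{ZX} A.~Zhang and D.~Xia. Tensor SVD: statistical and computational limits. \emph{IEEE Trans. Inform. Theory} 64, 2018.
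\bibitem[Zhou et~al.(2021)]{ZLZ} F.~Zhou, P.~Li, and C.-H. Zhang. High-order statistical functional expansion and its application to some nonsmooth problems. arXiv:2112.15591.
\bibitem[Zhou and Chen(2023)]{ZC} Y.~Zhou and Y.~Chen. Deflated HeteroPCA: overcoming the curse of ill-conditioning in heteroskedastic PCA. arXiv:2303.06198.
\end{thebibliography}

\end{document}
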